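# The exact recovery threshold for planted subgraphs: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Huleihel's *Recovery of Planted Subgraphs* states that exact recovery of an arbitrary graph planted in a dense random graph has its threshold at $\mu_{\min}\asymp\log n$. We give a short proof of the impossibility half, with the stated constant and with error tending to one. The achievability half is false as stated: a clique minus an edge is a counterexample. We add a hypothesis that is necessary up to an arbitrarily small change of the noise level, and give a short proof of the corrected statement. The proofs use only counting and the inequalities of Markov and Chebyshev.

## 1. Setting and results

We identify graphs with their edge sets. Let $\Gamma=\Gamma_n$ be a graph with no isolated vertices and with vertex set $V\subseteq[n]$, where $|V|=k$. As in [H], fix constants $0<q<p\le1$, and put
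$$D=d_{\rm KL}(p\|q),\qquad \rho=\sqrt{pq}+\sqrt{(1-p)(1-q)}<1 .$$

For a graph $H\subseteq K_n$, let $P_H$ be the law of the random graph $G$ that contains each pair in $H$ with probability $p$ and each other pair with probability $q$, independently. The optimal error is
$$\mathrm{Err}(p,q)=\min_{\hat\Gamma}\max_{H}P_H\big(\hat\Gamma(G)\ne H\big),$$
where $H$ ranges over the copies of $\Gamma$ in $K_n$. Exact recovery is *possible* if $\mathrm{Err}\to0$, and *impossible* if $\liminf\mathrm{Err}>0$.

We allow randomized estimators, which changes neither notion. Indeed, let $\pi$ be the probability that the planted copy is not the unique maximizer of the likelihood. By symmetry, $\pi$ does not depend on the copy. Every maximum likelihood estimator (MLE) has error at most $\pi$. The MLE with uniform tie-breaking minimizes the average error and has error at least $\pi/2$. Thus
$$\pi/2\le \mathrm{Err}\le\pi. \tag{1}$$

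The *minimal maximum subgraph density* of [H] is
$$\mu=\mu_{\min}(\Gamma)=\min_{S\subsetneq\Gamma}\ \max_{S\subsetneq F\subseteq\Gamma}\frac{|F\setminus S|}{|V(F)\setminus V(S)|},$$
where a zero denominator gives $\infty$.

### Previous results

Sharp exact recovery thresholds are known for particular graphs, such as a single community [HWX] and nearest neighbour graphs [DWXY]. Approximate recovery of general graphs is treated in [MNSSZ, LPRZ, HL]. The only result we know for exact recovery of arbitrary graphs in this model is the main theorem of [H], which has two halves.

* **(I)** [H, Theorem 1]. If $\mu\le(1-\varepsilon)\log n/D$, exact recovery is impossible.
* **(II)** [H, Theorem 2]. If $\mu\ge C(1+\varepsilon)\log n/D$ for a suitable constant $C$, exact recovery is possible, by a layer-by-layer MLE.

Both arguments in [H] rest on the onion decomposition of [LPRZ].

The argument for (I) assumes $k=o(n)$ and applies Fano's inequality to the last layer. If that layer has $k'$ new vertices, the count used there yields the threshold $\log(n/k')/D$. This matches (I) only when $k'=n^{o(1)}$.

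The argument for (II) uses a lemma, "Uniqueness at full overlap" [H, §5.1], which says that a layer is determined by its vertex set and the earlier layers. That lemma is false, and so is (II); see Example 1.

### What is new

**Theorem A.** *Fix $0<\varepsilon<1$. If $n-k\to\infty$ and $\mu\le(1-\varepsilon)\log(n-k)/D$, then $\mathrm{Err}(p,q)\to1$.*

This proves (I), with a stronger conclusion, whenever $n-k\ge n^{1-o(1)}$. In particular it covers every $k=o(n)$. The restriction on $k$ cannot be relaxed (Example 3).

Let $\mathrm{Err}_0(p,q)$ be the optimal error when the planted vertex set is known, that is, when $\Gamma$ is planted in $K_k$.

**Theorem B.** *Let $q<q'\le p$, and put $\gamma=\frac{q'-q}{p-q}$ and $x=1-\gamma+\gamma\rho<1$. For every $\Gamma$ and $n$,*
$$\mathrm{Err}_0(p,q)\ \le\ \mathrm{Err}(p,q)\ \le\ \mathrm{Err}_0(p,q')+\exp(knx^{\mu})-1 .$$
*Consequently, with $C=2D/\log(1/x)$, the MLE achieves exact recovery if $\mu\ge C(1+\varepsilon)\log n/D$ and*
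$$\mathrm{Err}_0(p,q')\to0. \tag{R}$$

Since (II) is false, some added hypothesis is unavoidable. The first inequality shows that (R) with $q'=q$ is necessary, and we need (R) only for one $q'$, which may be arbitrarily close to $q$. We do not settle whether $q'=q$ suffices. The constant $C$ must depend on the edge probabilities (Example 4).

Sections 2–4 contain the complete proofs of both theorems. They need no onion decomposition, no mutual information, and no case split between $p=1$ and $p<1$. Section 5 gives the counterexamples. Section 6 turns (R) into a combinatorial condition and verifies it for standard families. We make no claim about the computational results of [H].

**Credit for the tools.** Lemma 1 is an instance of a standard fact about density decompositions [F, T]. Lemma 2 is Wolfowitz's strong converse argument [W]. Bounding automorphisms along a spanning tree is folklore, and (4) is the Bhattacharyya bound. Sample splitting is familiar from community detection [ABH, HWX].

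## 2. A formula for $\mu$

For $U\subseteq V$, let $t(U)$ be the number of edges of $\Gamma$ with at least one endpoint in $U$.

**Lemma 1.** $\displaystyle\mu=\min_{\emptyset\ne U\subseteq V}t(U)/|U|$.

*Proof.* Call the right side $\nu$. Given $S\subsetneq\Gamma$, take $F=\Gamma$ and $U=V\setminus V(S)$. Then $|F\setminus S|\ge t(U)\ge\nu|U|$, so $\mu\ge\nu$.

Conversely, let $U$ attain $\nu$, and let $S$ consist of the edges that avoid $U$. Given $S\subsetneq F\subseteq\Gamma$, put $W=V(F)\cap U$. The edges of $F\setminus S$ meet $U$ but not $U\setminus W$. Hence
$$|F\setminus S|\le t(U)-t(U\setminus W)\le\nu|W|\le\nu\,|V(F)\setminus V(S)|,$$
so $\mu\le\nu$. ∎

In particular $\delta/2\le\mu\le\delta$, where $\delta$ is the minimum degree of $\Gamma$.

## 3. Proof of Theorem A

**Lemma 2.** *Let $H_1,\dots,H_M$ be distinct copies of $\Gamma$, with $M\ge2$. Suppose that for some graph $S$ and some $\eta>0$ we have $\mathrm{KL}(P_{H_i}\|P_S)\le(1-2\eta)\log M$ for all $i$. Then*
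$$1-\mathrm{Err}\le M^{-\eta}+\frac{c}{\eta^2\log M},\qquad c=c(p,q).$$

*Proof.* Under $P_{H_i}$, the variable $\Lambda_i=\log(P_{H_i}(G)/P_S(G))$ is a sum of independent terms, one for each pair in $H_i\triangle S$. Each term has one of two fixed laws, with positive mean and finite variance. (If $p=1$, finiteness of the divergence forces $S\subseteq H_i$, and only one law occurs.) Hence $\operatorname{Var}\Lambda_i\le c\,\mathbb E\Lambda_i\le c\log M$.

Split according to whether $\Lambda_i\le(1-\eta)\log M$, and apply Chebyshev's inequality. For any estimator,
$$P_{H_i}(\hat\Gamma=H_i)\le M^{1-\eta}P_S(\hat\Gamma=H_i)+\frac{c}{\eta^2\log M}.$$
Average over $i$, using $\sum_iP_S(\hat\Gamma=H_i)\le1$. ∎

We produce the copies by moving a set of vertices that is connected and has small degrees. Such a set has few symmetries, so moving it gives many distinct copies.

**Choosing the set.** Let $U_0$ attain the minimum in Lemma 1, and put $\Delta=4\mu/\varepsilon\ge 2$. The $\Gamma$-degrees of the vertices in $U_0$ sum to at most $2t(U_0)=2\mu|U_0|$. So at most an $\varepsilon/2$ fraction of these vertices have degree above $\Delta$. Discard them. The remaining set $U_1$ satisfies
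$$t(U_1)\le t(U_0)\le\frac{\mu|U_1|}{1-\varepsilon/2}.$$

Both $t(\cdot)$ and $|\cdot|$ are additive over the connected components of the graph induced on $U_1$. Therefore some component $U$, of size $u\ge1$, satisfies
$$t(U)D\le\frac{\mu D\,u}{1-\varepsilon/2}\le(1-\varepsilon/2)\,u\log(n-k). \tag{2}$$

**Moving it.** Keep $V\setminus U$ fixed, and place $U$ injectively in the other $N=n-k+u$ positions. The number of placements is
$$u!\binom Nu\ge(u/e)^u(N/u)^u=(N/e)^u .$$

A given copy $H$ arises from at most $u\Delta^{u-1}\le(2\Delta)^u$ placements. To see this, fix a rooted spanning tree of $U$. The copy $H$ determines the image of $U$ as a set, so the root has at most $u$ possible images. Each later vertex must go to one of the at most $\Delta$ neighbours in $H$ of its parent's image.

Since $\Delta=O(\log(n-k))$, the number $M$ of distinct copies obtained satisfies
$$\log M\ge u\log\frac{n-k}{2e\Delta}=(1-o(1))\,u\log(n-k). \tag{3}$$

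**Conclusion.** Let $S$ consist of the edges of $\Gamma$ that avoid $U$. Each of our copies $H$ is $S$ together with $t(U)$ further edges, so $\mathrm{KL}(P_H\|P_S)=t(U)D$. By (2) and (3), this is at most $(1-\varepsilon/4)\log M$ for large $n$, and $M\to\infty$. Lemma 2 with $\eta=\varepsilon/8$ gives $\mathrm{Err}\to1$. ∎

## 4. Proof of Theorem B

For the first inequality, pad an observation on $k$ vertices with $n-k$ new vertices, making each new pair an edge independently with probability $q$. Any estimator on $n$ vertices can then be applied.

For the second inequality, we use part of the data to nominate one copy on each vertex set, and the rest to choose among the nominees.

**The estimator.**

1. Put each pair of vertices in a set $T$ independently with probability $\gamma$. Form $G'$ from $G$ by replacing the edge indicators $G_e$, $e\in T$, with fresh $\mathrm{Bern}(p)$ variables.
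2. For each $k$-set $W\subseteq[n]$, apply to $G'[W]$ an estimator attaining $\mathrm{Err}_0(p,q')$. This gives a copy $H_W$ with vertex set $W$.
3. Output an $H_W$ that maximizes $L(H_W)$, where $L(H)$ is the likelihood of $(G_e)_{e\in T}$ under $P_H$.

**Analysis.** Denote the planted copy by $\Gamma$ and its vertex set by $V$. The graph $G'$ follows the planted model with parameters $p$ and $(1-\gamma)q+\gamma p=q'$. So $H_V=\Gamma$ except with probability at most $\mathrm{Err}_0(p,q')$. When $H_V=\Gamma$, an error requires $L(H_W)\ge L(\Gamma)$ for some $W\ne V$.

For fixed $T$ and $H$, Markov's inequality gives
$$P_\Gamma\big(L(H)\ge L(\Gamma)\big)\le\mathbb E\sqrt{L(H)/L(\Gamma)}=\rho^{|T\cap(\Gamma\triangle H)|}\le\rho^{|T\cap(\Gamma\setminus H)|}. \tag{4}$$

Condition on $G'$ and on any randomness used in step 2. This fixes every $H_W$, and two facts hold.

* The set $T\cap\Gamma$ still contains each edge of $\Gamma$ independently with probability $\gamma$. This is because, for $e\in\Gamma$, the variable $G'_e$ is $\mathrm{Bern}(p)$ whether or not $e\in T$.
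* Given $T$ as well, the variables $(G_e)_{e\in T}$ keep their original law, since they were not used to form $G'$.

We may therefore apply (4) and average over $T$. The conditional probability that $L(H_W)\ge L(\Gamma)$ is at most
$$(1-\gamma+\gamma\rho)^{|\Gamma\setminus H_W|}=x^{|\Gamma\setminus H_W|}.$$

If $|V\setminus W|=j$, then $|\Gamma\setminus H_W|\ge t(V\setminus W)\ge\mu j$ by Lemma 1. Summing over $W\ne V$ gives at most
$$\sum_{j\ge1}\binom kj\binom{n-k}jx^{\mu j}\le\sum_{j\ge1}\frac{(knx^\mu)^j}{j!}=\exp(knx^\mu)-1. \tag{5}$$
This proves the second inequality.

Finally, $\mu\ge C(1+\varepsilon)\log n/D$ implies $knx^\mu\le n^{-2\varepsilon}$. Under (R) we get $\mathrm{Err}\to0$, and by (1) the MLE succeeds. ∎

## 5. Why the statements of [H] must be changed

Suppose two copies satisfy $|H\setminus H'|=m\ge1$. The event $H\triangle H'\subseteq G$ has probability $(pq)^m$ under both $P_H$ and $P_{H'}$, and the two laws agree on this event. Hence
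$$\mathrm{Err}\ge(pq)^m/2. \tag{6}$$

**Example 1: (II) is false for every $C$, $p$ and $q$.** Let $\Gamma$ be $K_k$ minus an edge, with $k=\lfloor\sqrt n\rfloor$. Then $\mu\ge(k-2)/2$, so $\mu/\log n\to\infty$. Moving the missing edge gives a second copy with $m=1$, so $\mathrm{Err}\ge pq/2$.

This graph is its own densest subgraph, so it has a single onion layer. It has $\binom k2$ copies on the same vertex set, which refutes the uniqueness lemma of [H].

**Example 2: (II) also fails for recovery of the vertex set alone.** Let $d=\lfloor n^{1/4}\rfloor$. Let $\Gamma$ be a clique $K$ on $d^3$ vertices, plus one vertex joined to $d$ of them. Then $\mu\ge d/2$.

Fix the position of $K$ and split its vertices into $d$ blocks of size $d^2$. Let $Q_v$ be the law of $G$ when the extra vertex is at $v$ and has one uniformly random neighbour in each block, independently. With $\chi=(p-q)^2/(q(1-q))$,
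$$\mathbb E_{P_K}\big[(Q_v/P_K)^2\big]=(1+\chi/d^2)^d\to1 .$$
So every $Q_v$ is within $o(1)$ of $P_K$ in total variation. A uniformly random $v$ is therefore identified with probability at most $1/(n-d^3)+o(1)$.

**Example 3: (I) can fail whenever $n-k\le n^{1-c}$, for fixed $0<c<1$.** Take $p=1$ and $\Gamma=K_{a,k-a}$, with $a=\lceil(1-c/2)\log n/D\rceil$. Since $\mu\le a$, the hypothesis of (I) holds.

The $a$ vertices of the small side have degree $(1-o(1))n$ in $G$. With high probability all other vertices have degree $(q+o(1))n$, so the small side is identified. Its common neighbours are exactly the large side, except with probability at most $(n-k)q^a\le n^{-c/2}$. Thus exact recovery is possible.

**Example 4: $C$ cannot be universal, even under (R).** Take $p=1/2$ and $\Gamma=K_{a,b}$, with $a=\lfloor\frac13\log_2n\rfloor$ and $b=\lfloor\sqrt n\rfloor$. Given the vertex set, degrees identify the two sides, so (R) holds for every $q'<p$.

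Since $b2^{-a}\to\infty$, with high probability some vertex of the large side has none of its planted edges in $G$. Replacing it by an outside vertex does not lower the likelihood. By (1), $\mathrm{Err}\ge1/2-o(1)$ for every $q<1/2$. Yet $\mu D/\log n\ge D/(6\log2)-o(1)$, and $D\to\infty$ as $q\to0$.

## 6. Complements

### A combinatorial form of (R)

For $0<z<1$, let
$$Z(z)=\sum_H z^{|\Gamma\setminus H|},$$
where the sum runs over the copies $H\ne\Gamma$ with vertex set $V$. Put $J=d_{\rm KL}(p\|q)+d_{\rm KL}(q\|p)$.

**Proposition 3.**

*(a) If $Z(z)\to0$ for some fixed $z>\rho^2$, then (R) holds for some $q'=q'(p,q,z)>q$.*

*(b) If $p<1$ and exact recovery is possible, then $Z(z)\to0$ for every fixed $z<e^{-J}$.*

*Proof.* (a) Use (4) with $T$ the set of all pairs. A union bound gives $\mathrm{Err}_0(p,q')\le Z(\rho(p,q')^2)$. By continuity, $\rho(p,q')^2\le z$ for $q'$ close to $q$.

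(b) Let $N_m$ be the number of terms of $Z$ with $|\Gamma\setminus H|=m$. Let $m_0$ be the least $m$ with $N_m>0$, or $\infty$ if there is none. By (6), $m_0\to\infty$.

Fix $\theta$ with $J<\theta<\log(1/z)$. Each copy counted by $N_m$ has $\mathrm{KL}(P_H\|P_\Gamma)=mJ$. Suppose that for infinitely many $n$ some $m$ had $N_m>e^{\theta m}$. Then Lemma 2, with $S=\Gamma$, $M=N_m$ and $1-2\eta=J/\theta$, would give $\mathrm{Err}\to1$ along those $n$, a contradiction. So for large $n$,
$$Z(z)\le\sum_{m\ge m_0}(ze^\theta)^m\to0 .\qquad∎$$

Thus, for $p<1$ and $n-k\ge n^{1-o(1)}$, exact recovery is characterized by two conditions: $\mu\ge c\log n$ and $Z(z)\to0$. They are necessary for one choice of constants $c,z$ and sufficient for another, both depending only on $p$ and $q$.

### Families for which no extra hypothesis is needed

Let $\Gamma$ be a clique, a disjoint union of cliques, or a complete bipartite graph. It is described by a partition of $V$ whose smallest part has size $s\ge\delta\ge\mu$. Another copy $H$ on $V$ is described by a second partition.

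Write $A(v)$ and $A'(v)$ for the parts containing $v$ in the two partitions. The degree of $v$ in $\Gamma\triangle H$ is $|A(v)\triangle A'(v)|$. Call $v$ *bad* if this is at least $s/2$, and *good* otherwise. These degrees sum to $4|\Gamma\setminus H|$, so $j$ bad vertices force $|\Gamma\setminus H|\ge js/8$.

For good $v$, the set $A(v)\cap A'(v)$ contains more than half of each of $A(v)$ and $A'(v)$. Hence two good vertices share a part in one partition exactly when they do in the other. So $H$ is determined by listing the bad vertices, each with a representative of its new part, chosen to be good when possible. There are at most $k^{2j}$ such lists, and $j=0$ gives $H=\Gamma$. Therefore
$$Z(z)\le\sum_{j\ge1}(k^2z^{s/8})^j .$$

Fix $z\in(\rho^2,1)$. By Proposition 3(a) and Theorem B, these graphs are exactly recoverable whenever $\mu\ge C(p,q)\log n$.

### The layer-by-layer estimator

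Whenever the uniqueness lemma of [H] does hold for $\Gamma$, the count (5) also proves (II) for the estimator used there.

In the onion decomposition, $\Gamma^{(0)}=\emptyset$, and $\Gamma^{(\ell)}$ is a maximal $F$ attaining the inner maximum in the definition of $\mu$ for $S=\Gamma^{(\ell-1)}$. Call that maximum $\eta_\ell$, so that $\eta_\ell\ge\mu$. It is finite, because each maximizer is an induced subgraph. Let $k_\ell$ be the number of new vertices in layer $\ell$. Step $\ell$ of the estimator maximizes the likelihood over the copies of $\Gamma^{(\ell)}$ that contain the previous estimate.

Suppose that each vertex set carries at most one copy of $\Gamma^{(\ell)}$ containing $\Gamma^{(\ell-1)}$, for every $\ell$. By the definition of $\eta_\ell$, a competitor that omits $j\ge1$ of the new vertices keeps at most $\eta_\ell(k_\ell-j)$ of the $\eta_\ell k_\ell$ new edges. It therefore loses at least $\mu j$ edges.

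Apply (4) with $T$ the set of all pairs, and sum as in (5). The total error is at most
$$\sum_\ell\big(\exp(k_\ell n\rho^{2\mu})-1\big)\le\exp(kn\rho^{2\mu})-1 .$$
This gives (II) with $C=D/\log(1/\rho)$. For $p=1$ that is $C=2$, compared with $C=4$ in [H].

## References

[ABH] E. Abbe, A. S. Bandeira, G. Hall. Exact recovery in the stochastic block model. *IEEE Trans. Inform. Theory* 62 (2016).

[DWXY] J. Ding, Y. Wu, J. Xu, D. Yang. Consistent recovery threshold of hidden nearest neighbor graphs. arXiv:1911.08004.

[F] S. Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. *Math. Oper. Res.* 5 (1980).

[H] W. Huleihel. Recovery of planted subgraphs. *COLT 2026*, PMLR 336, 3488–3592. Statements and numbering follow arXiv:2607.00897.

[HL] Z. Hou, J. Liu. Recovery thresholds for hidden weighted sparse graphs. *COLT 2026*; arXiv:2606.14335.

[HWX] B. Hajek, Y. Wu, J. Xu. Information limits for recovering a hidden community. arXiv:1509.07859.

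[LPRZ] D. Z. Lee, F. Pernice, A. Rajaraman, I. Zadik. The fundamental limits of recovering planted subgraphs. *COLT 2025*; arXiv:2503.15723.

[MNSSZ] E. Mossel, J. Niles-Weed, Y. Sohn, N. Sun, I. Zadik. Sharp thresholds in inference of planted subgraphs. *COLT 2023*, PMLR 195.

[T] N. Tatti. Density-friendly graph decomposition. arXiv:1904.03467.

[W] J. Wolfowitz. The coding of messages subject to chance errors. *Illinois J. Math.* 1 (1957).
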